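# Deriving Discrete Scale Invariance of Financial Bubbles from Rational Trading

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the log-periodic power law of speculative bubbles, together with its scaling ratio, from an equilibrium of identical Bayesian traders. No hierarchy, hazard rate or preferred scale is assumed. Traders hold increasingly precise private opinions about the depth of the market, and they sell collectively whenever doing so is an equilibrium. We prove that the sell-offs accumulate geometrically at the critical time. For fat-tailed opinions whose dispersion vanishes linearly, the scaling ratio is $\lambda=[1-\beta/(1+a)]^{-1/\beta}$, where $\beta\in(0,1)$ is the critical exponent and $a>0$ is an elasticity of the distribution of market depth. The relative amplitudes of all harmonics follow with no further parameter.

## 1 Introduction

Johansen, Sornette and Ledoit [1] described the price before eight crashes by

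$$p(t)\approx p_c+B\tau^\beta+C\tau^\beta\cos(\omega\ln\tau+\psi),\qquad \tau=t_c-t. \tag{1}$$

Their central finding was that $\lambda=e^{2\pi/\omega}$ lies between 2.2 and 2.8 in all cases but one, although $\beta$ ranges from 0.19 to 0.60. Their theory converts a crash hazard rate into a price through a martingale condition. The hazard rate itself is postulated by analogy with critical phenomena, and $\lambda$ and $C/B$ are left free. They close by calling for a microscopic model.

Several models have been proposed. Hierarchical networks of traders give log-periodicity, but the discrete scales are built into the network [2, 3]. Ide and Sornette [4] obtain accelerating oscillations from deterministic trend following and value investing, without rational pricing. Seyrich and Sornette [5] obtain the power law of the hazard rate from percolation, without the oscillations. Outside finance, discrete scale invariance is known to arise from cascades of instabilities [6–8]. Meanwhile, the statistical significance of the oscillations has been disputed [9], and many fits have been found to imply a negative hazard rate [10, 11]. See [12] for a review. To our knowledge, equation (1) has not been derived from the optimising behaviour of identical traders.

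We give such a derivation here. Our starting point is the theory of global games [13, 14], and specifically the dynamic game of Angeletos, Hellwig and Pavan [15]. They showed that a failed speculative attack can rule out further attacks until enough private information has accumulated, so that calm and distress alternate. That mechanism is theirs. Related ingredients appear in [16] (repeated survival tests) and [17] (fat tails). We couple the game to the martingale price of [1] and solve it near the date at which private information becomes exact.

The new result is a scaling law. Each sell-off is born at a saddle-node bifurcation, and its failure reproduces the same problem on a smaller scale. This yields the power law, the positive probability of a soft landing, the log-periodicity, and the formulas

$$\lambda=\Big(1-\frac{\beta}{1+a}\Big)^{-1/\beta},\qquad \Big|\frac CB\Big|=\frac{2\beta}{\sqrt{\beta^2+\omega^2}}.$$

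The first formula is for linearly vanishing dispersion, and Theorem 1 gives the general case. The game has several equilibria. Our main theorem concerns those in which a sell-off occurs as soon as one is sustainable, and Section 3.2 states what holds without this rule.

## 2 Theoretical framework

### 2.1 Ingredients

- **Market depth.** There is a unit mass of risk-neutral traders. The market can absorb sales from a mass $\theta$ of them. The depth $\theta$ is fixed and unknown. Its prior density $f$ on $[\theta_0,\infty)$, with $\theta_0>0$, is positive, bounded and Lipschitz. We write $S(y)=\int_y^\infty f$.

- **Opinions.** At date $t\in[t_0,t_c)$ each trader sees $x=\theta+\sigma(t)\varepsilon$. The errors $\varepsilon$ are independent across traders and independent of $\theta$. Their density $\phi$ is symmetric, positive and $C^1$, with $\phi'$ integrable. Their distribution function is $F=1-\bar F$. The dispersion $\sigma$ is continuous and strictly decreasing, with
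$$\sigma(t)=\sigma_0\tau^\nu[1+O(\tau^\rho)],\qquad \nu,\rho>0.$$
It plays the role of the distance to the critical point in [1, 2]. A smooth, transversal approach to zero has $\nu=1$.

- **Memory.** The current signal summarises a trader's private information. This holds if each round has a new cohort of traders. It also holds if a trader's earlier signals equal his current one plus independent noise, as for $x=\theta+Z(t_c-t)$ with $Z$ a private Brownian or stable process.

- **Trading.** A round of trading takes no time and may be held at any date. A trader either abstains, or sells one unit at the price $p$ and buys it back after the round. Selling costs a fee $c\kappa p$, with $c,\kappa\in(0,1)$. If the mass of sellers exceeds $\theta$, the price crashes to $(1-\kappa)p$ and the game ends. If the mass is less than $\theta$, the bubble survives. In a tie either outcome is allowed. Only the outcome is made public.

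- **Fair pricing.** As in [1], the price is a martingale given public information. If a round has public crash probability $q$, survival therefore moves the price to
$$p'=p\Big(1+\frac{\kappa q}{1-q}\Big). \tag{2}$$

Put $\theta_c=1-c$, and suppose it is initially public that $\theta>y_0$, where $\theta_0\le y_0<\theta_c$. Define

$$a=\frac{\theta_cf(\theta_c)}{S(\theta_c)}=-\frac{d\ln S}{d\ln\theta}\Big|_{\theta_c}>0 .$$

We consider two classes of errors:

- **(P)** Power tails: $\bar F(u)=C_0u^{-k}[1+O(u^{-\rho})]$ as $u\to\infty$, with $k>0$. Student laws are examples. We put $\alpha=k/(k+1)$.
- **(N)** Standard normal errors.

As in [15], we study equilibria in which a crash occurs when the depth is below a threshold. Suppose it is public that $\theta>y$, and traders expect a crash exactly when $\theta\le z$. Then $1-q=S(z)/S(y)$. Let $w(x)=P(\theta>z\mid x,\ \theta>y)$ be a trader's own probability of survival. By (2), his expected gain from selling is $\kappa p\,[1-c-w/(1-q)]$. So he sells if $w<m$ and abstains if $w>m$, where

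$$m=\theta_c\,S(z)/S(y). \tag{3}$$

A *best reply* is a measurable selling probability $s(x)$ that obeys this rule. It produces a mass of sellers $A(\theta)=\int s(\theta+\sigma e)\phi(e)\,de$.

**Definition.** A *sell-off* from $y$ to $z>y$ is a best reply such that $A(\theta)\ge\theta$ on $(y,z)$ and $A(\theta)\le\theta$ on $(z,\infty)$. By continuity, $A(z)=z\le1$. A *history* is a sequence of dates $t_0\le t_1\le t_2\le\dots<t_c$, with a sell-off from $y_{n-1}$ to $y_n$ at each $t_n$, $n\ge1$. It is *prompt* if each $t_n$ is the first date $t\ge t_{n-1}$ at which a sell-off from $y_{n-1}$ exists.

At all other dates nobody sells, which is optimal because a lone seller only pays the fee. Individual actions do not affect later rounds, so every history is an equilibrium of the dynamic game. Promptness selects a sell-off over a quiet round whenever there is a choice. Within that round no trader expects to gain less from this choice, since he may abstain.

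### 2.2 Selling pressure and the crash hazard

Let $\theta_0\le y<z\le1$ and $0<\sigma\le\bar\sigma$, where the constant $\bar\sigma$ is taken small enough. We write

$$d=\theta_c-y,\qquad g=z-y,\qquad G=g/\sigma,\qquad u=(x-z)/\sigma .$$

Thus $d$ is the gap that remains and $g$ is the step attempted. The symbols $K,\gamma,\delta$ denote positive constants that may change from line to line. In this subsection all estimates are uniform in $y,z,\sigma$ and in the best reply.

Let $\eta=E\min(1,\sigma|\varepsilon|)$, so that $\sigma+\bar F(1/\sigma)=O(\eta)$. Under (P), fix $k'$ with $\alpha<k'<\min(k,1)$. Then $\eta=O(\sigma^{k'})$. Under (N), $\eta\le\sigma$.

Bayes' rule gives $w=N/(N+M)$, with

$$N=\int_{-\infty}^{u}f\big(z+\sigma(u-e)\big)\phi(e)\,de,\qquad M=\int_u^{u+G}f\big(z+\sigma(u-e)\big)\phi(e)\,de .$$

Put $f_+=\sup f$, $f_-=\min_{[\theta_0,3]}f$ and $m_0=\theta_cS(1)$, so that $m_0\le m\le1-c$. We have $N\le f_+F(u)$ and $M\ge f_-[F(u+G)-F(u)]$. Hence a trader sells whenever

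$$\frac{F(u)}{F(u+G)}<\gamma_0:=\frac{m_0f_-}{f_++m_0f_-}. \tag{4}$$

Fix $U$ so large that $\bar F(U)<\min\{\gamma_0/2,\ cf_-/(4f_+)\}$. In particular, $F(-U)<m_0/2$ and $F(U)>1-c/4$.

**Lemma 1.**

(i) Traders with $U\le u\le1/\sigma$ abstain.

(ii) For $|u|\le U$, we have $w=F(u)/F(u+G)+O(\eta)$.

(iii) For each $W\ge0$ and all large $G$, traders with $-G-W\le u\le-U$ sell.

*Proof.* (i) Restricting the integral $N$ to $-1/\sigma<e<0$ gives $N\ge f_-/4$. Also $M\le f_+\bar F(U)$. Hence $(1-m)N\ge cN>M$, which gives $w>m$.

(ii) We have $|f(z+\sigma(u-e))-f(z)|\le K[\sigma U+\min(1,\sigma|e|)]$. So $N=f(z)F(u)+O(\eta)$ and $N+M=f(z)F(u+G)+O(\eta)$. Both main terms are bounded away from zero.

(iii) If $u+G\ge0$, the ratio in (4) is at most $2F(-U)<\gamma_0$. Otherwise it is at most $F(-G)/F(-W)$, which tends to zero. ∎

We next estimate the shortfall $\Delta=m-A(z)$ of sellers at the marginal depth $\theta=z$.

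**Lemma 2.** For all $G$ in the lower bound, and for large $G$ in the upper bound,

$$m_0\bar F(G+U)-K\eta\ \le\ \Delta\ \le\ 2\bar F(G-U)+K\eta. \tag{5}$$

Under (P), for large $G$ and small $g$,

$$\Delta=b(m)\,G^{-k}\big[1+O(G^{-\delta}+g^\delta)\big]+O(\eta),\qquad b(m)=C_0\big[m+(1-m^{1/k})^k\big]. \tag{6}$$

*Proof.* When $\theta=z$, the variable $F(u)$ is uniform on $(0,1)$ across traders. Put $T_\pm=mF(G\pm U)\pm K\eta$. By Lemma 1(ii), a trader with $|u|\le U$ sells if $F(u)<T_-$ and abstains if $F(u)>T_+$.

Since $F(-U)<T_+$, Lemma 1(i) gives $A(z)\le T_++\bar F(1/\sigma)$. Since $T_-<F(U)$, Lemma 1(iii) gives $A(z)\ge T_--F(-G)$. This proves (5).

Under (P), the same bounds show that the sellers with $u\ge-U$ have mass

$$m-F(-U)-mC_0G^{-k}[1+O(G^{-\delta})]+O(\eta).$$

It remains to count the abstainers with $u<-U$. They exist because, with fat tails, a trader discounts a very low signal as an outlier.

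Write $u=-vG$, and fix $\xi>0$ with $\xi^k<\gamma_0/2$. Traders with $U/G\le v\le1$ sell, by Lemma 1(iii). For $1\le v\le1+\xi$, the ratio in (4) is at most $F(-G)/F(-\xi G)\to\xi^k$, so these traders sell too.

Now let $1+\xi\le v\le g^{-1/2}$. In the integral $N$ we have $|f-f(z)|\le K(\sigma|e|)^{k'}$. By (P),

$$\int_{-\infty}^u|e|^{k'}\phi(e)\,de\le K|u|^{k'}F(u).$$

As $\sigma|u|\le g^{1/2}$, it follows that $N=f(z)F(u)[1+O(g^\delta)]$. Also $M=f(z)[F(u+G)-F(u)][1+O(g)]$. Therefore

$$w=(1-1/v)^k\big[1+O(G^{-\delta}+g^\delta)\big].$$

The main term increases with $v$. It crosses $m$ at $v_m=(1-m^{1/k})^{-1}>1+\xi$, with slope bounded away from zero. So traders sell below $v_m$ and abstain above it, except within $O(G^{-\delta}+g^\delta)$ of $v_m$.

Finally, traders with $v>g^{-1/2}$ have mass $O(g^{k/2}G^{-k})$. The abstainers with $u<-U$ thus have mass $C_0(v_mG)^{-k}[1+O(G^{-\delta}+g^\delta)]$. Adding the two contributions gives (6). ∎

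A sell-off must have zero excess supply at the margin. This excess is

$$\Psi:=A(z)-z=(\theta_c-z)-R,\qquad R=(\theta_c-m)+\Delta. \tag{7}$$

By (3), $\gamma g\le\theta_c-m\le Kg$. Moreover, $\eta$ is negligible compared with $g+\bar F(G+U)$ as $\sigma\to0$, uniformly in $G$. Under (P), this is because $\sigma G+\bar F(G+U)\ge\gamma\sigma^\alpha$ and $\alpha<k'$. Under (N), it is because $G+\bar F(G+U)/\sigma\to\infty$ uniformly. Hence (5) gives

$$R\ge\gamma\,[\,g+\bar F(G+U)\,]>0. \tag{8}$$

Every sell-off therefore satisfies

$$z<\theta_c,\qquad g<d,\qquad \bar F(G+U)\le Kd. \tag{9}$$

The next lemma reduces the existence of a sell-off to the sign of $\Psi$.

**Lemma 3.** There is a constant $G_1$ with the following property. Let $z_1<\theta_c$ and $(z_1-y)/\sigma\ge G_1$, and suppose that $\Psi>0$ at $z_1$ for every best reply. Then there is a sell-off from $y$ to some $z\in(z_1,\theta_c)$.

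*Proof.* As the choices of indifferent traders vary, $A(z)$ fills an interval $[A^-(z),A^+(z)]$. By Fatou's lemma, $A^-$ is lower semicontinuous and $A^+$ is upper semicontinuous. The sets $\{z:A^-(z)>z\}$ and $\{z:A^+(z)<z\}$ are thus open and disjoint. The first contains $z_1$, and the second contains $\theta_c$ by (8). They cannot cover $[z_1,\theta_c]$. So some best reply has $A(z)=z$ at an intermediate $z$.

We check the other depths. Write $\theta=z+\sigma v$, so that

$$A(\theta)=\int s(z+\sigma u)\,\phi(u-v)\,du .$$

Fix $V>U$ and $W$ such that $\bar F(V-U)<\min(\theta_0/2,\,c/2)$ and $\bar F(W)<c/2$.

- If $v\ge V$ and $\theta\le1$, Lemma 1(i) gives $A(\theta)\le\bar F(V-U)+\bar F(\theta_0/\sigma)<\theta_0<\theta$. If $\theta>1$, then $A(\theta)<\theta$ trivially.
- If $-G<v\le-V$, Lemma 1(iii) gives $A(\theta)\ge1-\bar F(W)-\bar F(V-U)>1-c>\theta$.
- Let $|v|\le V$ and $u_m=F^{-1}(m)$. By Lemma 1, as $G\to\infty$ and $\sigma\to0$, the function $s(z+\sigma u)$ equals $\mathbf 1\{u<u_m\}$ on $[-G,1/\sigma]$, outside a shrinking neighbourhood of $u_m$. Since $\phi'$ is integrable, $dA/dv=-\phi(u_m-v)+o(1)<0$ uniformly. So $A(\theta)-\theta$ decreases through zero at $z$. ∎

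**Lemma 4.** Fix $\sigma'>0$. The triples $(y,z,\sigma)$ with $\sigma'\le\sigma\le\bar\sigma$ that admit a sell-off form a compact set. On this set $g$ is bounded away from zero.

*Proof.* Take a convergent sequence of such triples, with best replies $s_j$. The kernels $\sigma_j^{-1}\phi((x-\theta)/\sigma_j)$ converge in $L^1(dx)$.

If $g_j\to0$, then $w_j(x)\to1$ for every $x$. Hence $s_j\to0$ pointwise and $z_j=A_j(z_j)\to0$, contradicting $z_j>\theta_0$.

Otherwise, pass to a weak-$*$ limit $s$ of the $s_j$ in $L^\infty$. Since $w_j\to w$ pointwise and $m_j\to m$, the limit is a best reply, up to a null set. Also $A_j(\theta)\to A(\theta)$, so the inequalities defining a sell-off pass to the limit. ∎

**Lemma 5.** If $\sigma(t_0)\le\bar\sigma$, prompt histories exist. Each is infinite, with $d_n:=\theta_c-y_n\to0$ and $t_n\to t_c$.

*Proof.* Suppose $d\ge d'>0$. Take $g$ to be a small fixed multiple of $d'$, so that $d-g-(\theta_c-m)\ge d'/2$. By (5), $\Delta\to0$ as $\sigma\to0$. Lemma 3 then gives a sell-off, with step at least $g$, for all $\sigma$ below some $\sigma'(d')>0$. By Lemma 4 the first date with a sell-off is attained, so the history can always be continued.

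If $d_n\ge d'$ for all $n$, then $\sigma(t_n)\ge\min\{\sigma'(d'),\sigma(t_0)\}$ for all $n$. By Lemma 4 the steps would be bounded below, which is impossible. So $d_n\to0$. By (9), the steps satisfy $g_n\to0$ and $G_n\to\infty$. Hence $\sigma(t_n)=g_n/G_n\to0$. ∎

The bubble therefore crashes at $t_n$ exactly when $y_{n-1}<\theta\le y_n$. It lands smoothly with probability $S(\theta_c)/S(y_0)>0$.

Let $q_n$ be the crash probability at $t_n$, given survival until then. Let $p_n$ be the price after surviving that sell-off, and let $p_c=\lim p_n$. Since $f$ is Lipschitz, (2) gives

$$q_n=\frac a{\theta_c}\,g_n[1+O(d_{n-1})],\qquad \ln\frac{p_c}{p_n}=\frac{\kappa a}{\theta_c}\,d_n[1+O(d_n)]. \tag{10}$$

Likewise, for $z\le\theta_c$, equation (7) becomes

$$\Psi=d-(1+a)g-\Delta+O(d^2). \tag{11}$$

The term $ag$ is the price feedback. A larger step means a larger rally if the sell-off fails, and this deters sellers.

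### 2.3 Log-periodicity

**Theorem 1.** Assume (P) and $\sigma(t_0)\le\bar\sigma$. Define

$$\beta=\nu\alpha,\qquad r=1-\frac{\alpha}{1+a},\qquad \lambda=r^{-1/\beta}. \tag{12}$$

For every prompt history there are $\tau_*,B_*,\delta>0$ such that, up to factors $1+O(\lambda^{-\delta n})$,

$$\tau_n:=t_c-t_n=\tau_*\lambda^{-n},\qquad \ln\frac{p_c}{p_n}=B_*\tau_n^\beta,\qquad q_n=\frac{B_*}{\kappa}(\lambda^\beta-1)\,\tau_n^\beta .$$

The constant $B_*$ is the same for all prompt histories.

*Proof.* **Rescaling.** Let $d$ be small, and suppose $g\le d$ and $G^{-k}\le Kd$. By (9), this covers all sell-offs. Then $\sigma=g/G\le Kd^{1/\alpha}$, so $\eta=O(d^{1+\delta})$. Also $m=\theta_c+O(d)$. Put

$$g=Xd,\qquad \sigma=Yd^{1/\alpha},\qquad b=b(\theta_c).$$

Then $G^{-k}=d\,(Y/X)^k$, and (6) and (11) give

$$\Psi/d=1-(1+a)X-b\,(Y/X)^k+O(d^\delta). \tag{13}$$

Every sell-off thus satisfies

$$bY^k=H(X)+O(d^\delta),\qquad H(X)=X^k[1-(1+a)X]. \tag{14}$$

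**The saddle-node.** On $[0,1]$ the function $H$ has a unique, nondegenerate maximum, at

$$X_*=\frac{\alpha}{1+a}=1-r .$$

Define $Y_*$ by $bY_*^k=H(X_*)$. For a large constant $K$ and small $d$, three facts follow.

(a) If $Y>Y_*+Kd^\delta$, there is no sell-off, by (14).

(b) If $Y\le Y_*-Kd^\delta$, then (13) is positive at $X=X_*$, where $G$ is large. By Lemma 3 there is a sell-off with $X>X_*$.

(c) If $|Y-Y_*|\le Kd^\delta$, every sell-off has $H(X)\ge H(X_*)-O(d^\delta)$. Hence $X=X_*+O(d^{\delta/2})$.

**Iteration.** By Lemma 5, there are arbitrarily large $n$ with $t_n>t_{n-1}$. For such $n$, promptness together with (a) and (b) places the sell-off at $t_n$ in case (c). After decreasing $\delta$, we get

$$\sigma(t_n)=Y_*d_{n-1}^{1/\alpha}[1+O(d_{n-1}^\delta)],\qquad d_n=r\,d_{n-1}[1+O(d_{n-1}^\delta)]. \tag{15}$$

Just after this sell-off, the value of $Y$ is $Y_*r^{-1/\alpha}[1+o(1)]$. By (a), no further sell-off is possible at that date, so $t_{n+1}>t_n$. By induction, (15) holds for all large $n$.

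Consequently $d_n$ decays geometrically and $\sum d_n^\delta<\infty$. Multiplying the second relation in (15) over $n$ gives $d_n=d_*r^n[1+O(r^{\delta n})]$ for some $d_*>0$. The first relation, with $\sigma\approx\sigma_0\tau^\nu$, then gives the formula for $\tau_n$. Finally, (10) gives the other two formulas, with

$$B_*=\frac{\kappa ar}{\theta_c}\Big(\frac{\sigma_0}{Y_*}\Big)^\alpha .\qquad ∎$$

The price is constant between sell-offs. Let $\{\cdot\}$ denote the fractional part. Outside intervals of relative length $O(\tau^\delta)$ around the sell-offs, Theorem 1 reads

$$\ln\frac{p_c}{p(t)}=B_*\,\tau^\beta\,\lambda^{\beta\{\log_\lambda(\tau_*/\tau)\}}\,[1+O(\tau^\delta)] .$$

The Fourier coefficients of the periodic factor are

$$\int_0^1\lambda^{\beta\zeta}e^{-2\pi ij\zeta}\,d\zeta=\frac{\lambda^\beta-1}{(\beta-ij\omega)\ln\lambda},\qquad \omega=\frac{2\pi}{\ln\lambda}.$$

With $B=-B_*(\lambda^\beta-1)/(\beta\ln\lambda)$, we obtain, to leading order,

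$$\ln p(t)=\ln p_c+B\tau^\beta\Big[1+\sum_{j\ge1}\frac{2\beta}{\sqrt{\beta^2+j^2\omega^2}}\cos\Big(j\omega\ln\frac\tau{\tau_*}-\arctan\frac{j\omega}\beta\Big)\Big]. \tag{16}$$

The same form holds for $p(t)$, since $p_c-p\sim p_c\ln(p_c/p)$. Equation (1) is the truncation of (16) at $j=1$. For $\nu=1$ we have $\beta=k/(k+1)$, so the restriction $0<\beta<1$ imposed in [1] holds automatically.

The discreteness is spontaneous. To leading order, (14) is invariant under every dilation $(d,g,\sigma)\mapsto(\mu d,\mu g,\mu^{1/\alpha}\sigma)$. The sequence of sell-offs is invariant only when $\mu$ is a power of $r$. The phase is set by the initial condition, since (15) gives $d_*=d_0[1+O(d_0^\delta)]$ when $d_0$ is small.

The forecast also differs from that of [1], where the most probable crash date is $t_c$. Suppose the bubble has survived $t_n$ and will eventually crash. By Theorem 1, the crash falls at $t_{n+j}$ with probability tending to $(1-r)r^{j-1}$ as $n\to\infty$. The most probable date is that of the next sell-off.

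## 3 Robustness and comparison with the data

### 3.1 Are fat tails necessary?

They are not. Normal errors give the case $k=\infty$ of (12), with a logarithmic correction.

**Theorem 2.** Assume (N) and $\sigma(t_0)\le\bar\sigma$. Every prompt history satisfies

$$\frac{\tau_{n-1}}{\tau_n}\to\Big(1+\frac1a\Big)^{1/\nu},\qquad \ln\frac{p_c}{p_n}\sim\frac{\kappa a^2\sigma_0}{\theta_c}\,\tau_n^\nu\sqrt{2\nu\ln(1/\tau_n)} .$$

*Proof.* Let $d\to0$ and put $\ell=\sqrt{2\ln(1/d)}$. By (9), every sell-off has $G\ge(1-o(1))\ell$. In particular $\eta=o(g)$, so (5) and (11) give $g\le(1+o(1))d/(1+a)$. A sell-off therefore requires

$$\sigma\le(1+o(1))\,\frac{d}{(1+a)\ell}.$$

Conversely, fix $\epsilon\in(0,1)$ and suppose $\sigma\le(1-\epsilon)d/[(1+a)\ell]$. Take $g=(1-\epsilon/2)d/(1+a)$. Then $G\ge(1+\epsilon/2)\ell$, so $\Delta=o(d)$ by (5). Hence $\Psi>0$, and Lemma 3 gives a sell-off.

For large $n$ with $t_n>t_{n-1}$, promptness thus gives $\sigma(t_n)\sim d_{n-1}/[(1+a)\ell]$, with $\ell$ evaluated at $d_{n-1}$. The bounds on $G$ and $g$ above then force $g_n\sim d_{n-1}/(1+a)$. So $d_n/d_{n-1}\to a/(1+a)$. As before, this implies $t_{n+1}>t_n$, and these relations hold for all large $n$.

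Since $\ell$ varies slowly, $\sigma(t_{n+1})/\sigma(t_n)\to a/(1+a)$. This is the first claim. The second follows from (10) and $\ell^2\sim2\nu\ln(1/\tau_n)$. ∎

Brownian private errors have $\nu=1/2$. They give the exponent $1/2$ and the ratio $\lambda=(1+1/a)^2$.

### 3.2 Does the timing rule matter?

Some rule is needed to fix the dates, because permanent calm is also an equilibrium. The geometric structure is less sensitive to the rule.

**Proposition.** Assume (P) and $\sigma(t_0)\le\bar\sigma$, and consider any infinite history.

(i) Only finitely many sell-offs occur before any date $t<t_c$.

(ii) If each sell-off is the largest available at its date, then, whatever the dates,
$$\frac a{1+a}\le\liminf\frac{d_n}{d_{n-1}}\le\limsup\frac{d_n}{d_{n-1}}\le r .$$

(iii) Let $\sigma_n^*\le\bar\sigma$ be the largest dispersion that admits a sell-off from $y_{n-1}$. If $\sigma(t_n)/\sigma_n^*\to1$, then $d_n/d_{n-1}\to r$ and $\tau_{n-1}/\tau_n\to\lambda$.

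*Proof.* Part (i) follows from Lemma 4. It implies $\sigma(t_n)\to0$.

Next, $d_n\to0$ in both (ii) and (iii). Otherwise the first paragraph of the proof of Lemma 5 would bound the steps from below in (ii), and $\sigma_n^*$ from below in (iii).

For (ii), equation (13) gives $X\le1/(1+a)+o(1)$. Facts (b) and (c) give $X\ge X_*-o(1)$ for the largest sell-off. Since $d_n/d_{n-1}=1-X$, the claim follows.

For (iii), facts (a) and (b) give $Y\to Y_*$. Then $X\to X_*$ by (14), and $\sigma(t_n)\sim Y_*d_{n-1}^{1/\alpha}$ gives the ratio of the $\tau_n$. ∎

By (i), no history has a smooth hazard rate. By (ii) and (10), large sell-offs shrink the remaining price rise geometrically under any timing. By (iii), delays that are small compared with $t_c-t$ leave $\lambda$ unchanged.

### 3.3 Why does the scaling ratio vary so little?

Take $\nu=1$ and assume (P). Then (12) becomes

$$\ln\lambda=-\frac1\beta\ln\Big(1-\frac\beta{1+a}\Big)=\frac1{1+a}+\frac{\beta}{2(1+a)^2}+\cdots \tag{17}$$

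The ratio does not depend on the crash size, the speed of learning or the initial state. It depends on the error law only through $\beta$, and on the prior and the fee only through $a$. The dependence on $\beta$ is weak. For $a=0.35$, the ratio moves only from 2.23 to 2.66 as $\beta$ goes from 0.2 to 0.6.

Since $a>0$, we also obtain an inequality with no adjustable parameter:

$$\omega>\omega_{\min}(\beta)=\frac{2\pi\beta}{-\ln(1-\beta)}. \tag{18}$$

The table evaluates (16)–(18) at the parameters published in [1]. No new fit has been made. For the DEM we take $B$ and $C$ from Figure 2 of [1], which disagrees with its Table 1.

| Event | $\beta$ | $\omega$ | $\omega_{\min}$ | Implied $a$ | Fitted $\lvert C/B\rvert$ | $\lvert C/B\rvert$ from (16) |
|---|---|---|---|---|---|---|
| 1929 Wall Street | 0.45 | 7.9 | 4.7 | 0.50 | 0.054 | 0.114 |
| 1985 DEM | 0.28 | 6.0 | 5.4 | 0.10 | 0.067 | 0.093 |
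| 1985 CHF | 0.36 | 5.2 | 5.1 | 0.02 | 0.064 | 0.138 |
| 1987 Wall Street | 0.33 | 7.4 | 5.2 | 0.35 | 0.074 | 0.089 |
| 1997 Hong Kong | 0.34 | 7.5 | 5.1 | 0.37 | 0.048 | 0.091 |
| 1997 Russia (ROSI) | 0.40 | 7.7 | 4.9 | 0.44 | 0.078 | 0.104 |
| 1998 Wall Street | 0.60 | 6.4 | 4.1 | 0.35 | 0.049 | 0.187 |
| 1998 Yen | 0.19 | 7.2 | 5.7 | 0.24 | 0.033 | 0.053 |
| 1998 Canadian dollar | 0.26 | 8.2 | 5.4 | 0.44 | 0.048 | 0.063 |

All nine fits satisfy (18). The predicted amplitudes have the right order of magnitude, but the fitted ones are only 26% to 83% of them.

The amplitude formula also bears on the objection of [10, 11]. For a single cosine, a nonnegative hazard rate requires $|C/B|\le\beta/\sqrt{\beta^2+\omega^2}$, and six of the nine fits violate this. In our equilibrium the crash probabilities are nonnegative, yet the first harmonic is exactly twice that bound. None of the fits exceeds the doubled bound.

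This comparison is a consistency check, not a statistical test. The value of $a$ is inferred rather than measured. Moreover, $\beta\approx1/3$ with $\nu=1$ requires very fat-tailed opinions, with $k\approx1/2$. Thinner tails would require $\nu<1$, in which case (18) need not hold.

## 4 Conclusion

We have shown that identical rational traders can generate the log-periodic power law of [1]. A failed sell-off proves that the market is deep and prevents another attempt until opinions have sharpened by a fixed factor. The crash hazard, the soft landing and the discrete scale invariance all follow from this mechanism. The scaling ratio and the amplitudes of the harmonics, which were fitting parameters, are given by (12) and (16).

The results are asymptotic and rest on four modelling choices. The dispersion of opinions vanishes at an exogenous date. Crashes are of threshold type. Sell-offs are prompt, except in Section 3.2. Finally, the volume of a failed sell-off is hidden, and making it observable would add a public signal of the kind studied in [18].

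The model's price is a staircase, so it does not describe the temporary declines seen in real bubbles. Nor does it settle whether the observed oscillations are statistically significant. It does supply restrictions that data can refute, namely the inequality (18) and the amplitudes and phases in (16).

## References

1. A. Johansen, D. Sornette and O. Ledoit, Predicting financial crashes using discrete scale invariance, *J. Risk* 1(4), 5 (1999); cond-mat/9903321.
2. A. Johansen, O. Ledoit and D. Sornette, Crashes as critical points, *Int. J. Theor. Appl. Finance* 3, 219 (2000).
3. D. Sornette and A. Johansen, A hierarchical model of financial crashes, *Physica A* 261, 581 (1998).
4. K. Ide and D. Sornette, Oscillatory finite-time singularities in finance, population and rupture, *Physica A* 307, 63 (2002).
5. M. Seyrich and D. Sornette, Micro-foundation using percolation theory of the finite-time singular behavior of the crash hazard rate in a class of rational expectation bubbles, arXiv:1601.07707.
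6. D. Sornette, Discrete scale invariance and complex dimensions, *Phys. Rep.* 297, 239 (1998).
7. W. Chen, M. Schröder, R. M. D'Souza, D. Sornette and J. Nagler, Microtransition cascades to percolation, *Phys. Rev. Lett.* 112, 155701 (2014).
8. P. D. Bhoyar and P. M. Gade, Deterministic cascade coarsening in a bistable gene toggle model, arXiv:2607.18891.
9. J. A. Feigenbaum, A statistical analysis of log-periodic precursors to financial crashes, *Quant. Finance* 1, 346 (2001).
10. H.-C. Graf v. Bothmer and C. Meister, Predicting critical crashes? A new restriction for the free variables, *Physica A* 320, 539 (2003).
11. D. S. Brée and N. L. Joseph, Testing for financial crashes using the log periodic power law model, arXiv:1002.1010.
12. D. Sornette, R. Woodard, W. Yan and W.-X. Zhou, Clarifications to questions and criticisms on the Johansen-Ledoit-Sornette bubble model, arXiv:1107.3171.
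13. H. Carlsson and E. van Damme, Global games and equilibrium selection, *Econometrica* 61, 989 (1993).
14. S. Morris and H. S. Shin, Unique equilibrium in a model of self-fulfilling currency attacks, *Amer. Econ. Rev.* 88, 587 (1998).
15. G.-M. Angeletos, C. Hellwig and A. Pavan, Dynamic global games of regime change: learning, multiplicity, and the timing of attacks, *Econometrica* 75, 711 (2007).
16. D. Basak and Z. Zhou, Diffusing coordination risk, *Amer. Econ. Rev.* 110, 271 (2020).
17. S. Morris and M. Yildiz, Crises: equilibrium shifts and large shocks, *Amer. Econ. Rev.* 109, 2823 (2019).
18. G.-M. Angeletos and I. Werning, Crises and prices: information aggregation, multiplicity, and volatility, *Amer. Econ. Rev.* 96, 1720 (2006).
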